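\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title[Characteristic classes via an elliptic curve]{Characteristic
  classes on the Hilbert schemes of points on the affine plane via an
  elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\mathbf{#1}}
\newcommand{\sheaf}[1]{\mathcal{#1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Hilb}[2]{#2^{[#1]}}

\begin{document}

\begin{abstract}
  Boissi\`ere and Nieper-Wi\ss kirchen have expressed all
  multiplicative classes of the tangent sheaf and of the tautological
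  sheaf on the Hilbert schemes of points on the affine plane through
  Nakajima's creation operators. We give a short geometric proof of
  both formulas at once.

  Linear systems on an elliptic curve yield products of projective
  spaces in the Hilbert scheme which are dual, up to scalars, to
  Nakajima's basis. The $k$-th coefficient in the formulas is then an
  integral over $\set P^{k-1}$ divided by $k^2$, the number of
  $k$-torsion points of the curve. The proof uses no equivariant
  cohomology, no symmetric functions and no universality theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a complex surface $X$, let $\Hilb n X$ be its Hilbert scheme of
$n$ points, a complex manifold of dimension $2n$
(\cite{FOG}, \cite{CM}). It carries two natural locally free sheaves,
the tangent sheaf $\Theta_{\Hilb n X}$ and the tautological sheaf
$\Hilb n {\sheaf O}$. For $X = \set C^2$, the work of Nakajima
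(\cite{NAK}) and Grojnowski (\cite{GRO}) provides a basis of the
cohomology, obtained by applying monomials in commuting creation
operators $q_1, q_2, \dots$ to the vacuum $\vac$. One would like to
know the characteristic classes of the two sheaves in this basis.

Lehn (\cite{LEH}) found the total Chern class of the tautological
sheaf, and Boissi\`ere (\cite{BOS2}) that of the tangent sheaf. The
two main theorems of Boissi\`ere and Nieper-Wi\ss kirchen
(\cite[Section~6]{BNW}) treat all multiplicative classes. They can be
stated together. Let $R$ be a commutative $\set Q$-algebra, and let
$\gamma_f$ and $\gamma_h$ be the multiplicative classes of two power
series $f, h \in 1 + xR[[x]]$. With $F(x) := f(x) f(-x) h(-x)$, one has
\begin{equation}
  \label{eq:main}
  \sum_{n \ge 0} \gamma_f(\Theta_{\Hilb n {(\set C^2)}})\,
  \gamma_h(\Hilb n {\sheaf O})
  = \exp\Bigl(\sum_{k \ge 1} g_k q_k\Bigr) \vac,
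  \qquad
  g_k = \frac{[x^{k-1}] F(x)^k}{k^2},
\end{equation}
where $[x^{k-1}]$ extracts the coefficient of $x^{k-1}$. Equivalently,
$g = \sum_{k \ge 1} g_k t^k$ is the solution of
$\frac{\partial g}{\partial t}\bigl(\frac x {F(x)}\bigr) = F(x)$. The
theorems of~\cite{BNW} are the cases $h = 1$ and $f = 1$.

The proof in~\cite{BNW} has several layers. The exponential shape
of~\eqref{eq:main} is deduced from the existence of universal formulas
(\cite{BOS2}), which rests on Lehn's commutation relations for
tautological classes. The $g_k$ are then written as sums over
partitions by a formula from~\cite{BOS1}. That formula comes from
equivariant localisation and the correspondence between torus fixed
points and Schur functions (\cite{VAS}). Finally, the sums are
evaluated by means of character values of the symmetric group and two
summation identities. The extension to other surfaces in~\cite{NW}
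works with the same tools and quotes the $g_k$ from~\cite{BNW}. A
different route leads through the isomorphism of Lehn and Sorger
(\cite{LS}) between the cohomology ring and the graded class algebra
of the symmetric group. Thibon (\cite{THI}) has recently developed it
for both sheaves, using Jucys--Murphy elements and Lehn's differential
operators.

In this article we prove~\eqref{eq:main} without any of these tools.
The only facts about Hilbert schemes of surfaces that we quote are the
foundational ones: smoothness, Brian\c con's theorem, and Nakajima's
basis, which consists of multiples of the classes of the natural
strata.

The idea is as follows. On an elliptic curve $E$, the effective
divisors of degree $k$ with sum zero form a projective space
$\set P^{k-1} \subset \Hilb k {(E \times \set C)}$. Our characteristic
class restricts to $F(x)^k$ on it, with $x$ the hyperplane class. This
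gives the numerator of $g_k$. Exactly $k^2$ of these divisors are
concentrated in one point, which gives the denominator. Taking
products over disjoint copies of $E$ gives the exponential. As $E
\times \set C$ deforms to the open subset $\set C^* \times \set C^*$ of
$\set C^2$, the count applies to the affine plane.

The geometric ingredients have appeared before. Symmetric products of
a curve on a surface are used as cycles by Grojnowski (\cite{GRO}),
Nakajima (\cite[Chapter~9]{NHS}) and Lehn (\cite[Remark~4.7]{LEH}).
Our projective spaces are familiar as Lagrangian submanifolds of
generalised Kummer varieties. For $k = 3$, Hassett and Tschinkel
(\cite[Section~7]{HT}) relate them to the punctual strata at the
torsion points, and the Chern classes along a Lagrangian projective
space are well known (see \cite[Lemma~4.1]{BJ}). The deformation of $E
\times \set C$ is classical, its general fibre being Serre's example
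(\cite[Chapter~VI, \S 3]{HAR}). The cohomology spaces of the Hilbert
schemes of $E \times \set C$ and $\set C^* \times \set C^*$ are
compared in~\cite{CHM}. What is added here, and what we have not found
in the literature, is the use of these cycles to read off coefficients
in Nakajima's basis for the plane.

The article is organised as follows. The second section fixes
notation, and the third one states the results we quote. In the fourth
section we construct the cycles and move them to the affine plane. The
last section deduces~\eqref{eq:main} and its formulation in the
universal algebra of~\cite{BNW}, and gives examples. The appendix
recalls Lagrange inversion, which only serves to match the two
descriptions of $g$.

\section{Notation}

\subsection{Partitions}

For a partition $\lambda = (\lambda_1, \dots, \lambda_r)$ we write, as
in~\cite{BNW}, $\abs\lambda = r$ for its length and $\norm\lambda$ for
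the sum of its parts. If the part $k$ occurs $m_k$ times, we set
$\lambda! := \prod_k m_k!$.

\subsection{Multiplicative classes}

Cohomology is taken with coefficients in a commutative $\set
Q$-algebra $R$. For $f \in 1 + xR[[x]]$ and a vector bundle $\sheaf V$
with Chern roots $x_j$, let $\gamma_f(\sheaf V) := \prod_j f(x_j)$.
This depends only on the class of $\sheaf V$ in $K$-theory. Throughout,
we fix $f, h \in 1 + xR[[x]]$ and define $F$ and $g_k$ as
in~\eqref{eq:main}.

\subsection{Complex manifolds}
\label{ss:manifolds}

For a compact complex manifold $P$, the symbol $\int_P$ evaluates the
top degree component of a cohomology class on the fundamental class.

A closed analytic subset $Z$ of pure codimension $d$ in a complex
manifold $M$ has a class $[Z] \in H^{2d}(M)$. It is the image of the
unique class in $H^{2d}(M, M \setminus Z)$ that is the Thom class near
each smooth point of $Z$. This local description has two standard
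consequences.
\begin{enumerate}
\item[(a)] If a compact $d$-dimensional complex submanifold $P$ meets
  $Z$ only in smooth points of $Z$, and transversally, then $\int_P
  [Z]$ is the number of points of $P \cap Z$.
\item[(b)] Let $M \to \set C$ be a holomorphic submersion with fibres
  $M_s$. If, locally on $M$, the pair $(M, Z)$ is a product with a disc
  in the base, then $[Z]|_{M_s} = [Z \cap M_s]$.
\end{enumerate}

\section{The Hilbert schemes of points on surfaces}

\subsection{The strata}

We work in the analytic category, so $\Hilb n X$ is the Douady space
of subspaces of length $n$ of the complex surface $X$
(see~\cite{CM}). Let $D \subset S \times X$ be a flat family of such
subspaces, with ideal sheaf $\sheaf I_D$, and let $p\colon S \times X
\to S$ be the projection. The pull-backs of our two sheaves along $S
\to \Hilb n X$ are
\begin{equation}
  \label{eq:sheaves}
  \Hilb n {\sheaf O}|_S = p_* \sheaf O_D
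  \quad\text{and}\quad
  \Theta_{\Hilb n X}|_S = p_* \sheaf N_D,
\end{equation}
where $\sheaf N_D = \mathcal{H}om(\sheaf I_D, \sheaf O_D)$ is the
normal sheaf. We abbreviate
$$\gamma(\Hilb n X) := \gamma_f(\Theta_{\Hilb n X})\,
\gamma_h(\Hilb n {\sheaf O}) \in H^*(\Hilb n X).$$

A point of $\Hilb n X$ has \emph{type} $\lambda = (\lambda_1, \dots,
\lambda_r)$ if it is supported in $r$ distinct points, with lengths
$\lambda_1, \dots, \lambda_r$.

\begin{definition}
  The closure $Z_\lambda(X) \subset \Hilb n X$ of the set of points of
  type $\lambda$ is the \emph{closed stratum of type $\lambda$}.
\end{definition}

By Brian\c con's theorem (\cite{BRI}), the subspaces of length $k$
supported in a given point form an irreducible variety of dimension $k
- 1$. So $Z_\lambda(X)$ is an analytic subset of pure codimension $n -
\abs\lambda$.

These notions are local on $X$. For an open subset $U \subset X$, the
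space $\Hilb n U$ is open in $\Hilb n X$, and the two sheaves and the
closed strata restrict to those of $\Hilb n U$. For disjoint open
subsets $U_j$ and $\sum_j n_j = n$, taking unions identifies $\prod_j
\Hilb {n_j} {U_j}$ with an open subset of $\Hilb n X$. On it, each of
the two sheaves is the direct sum of the pull-backs of the
corresponding sheaves on the factors.

\subsection{Nakajima's creation operators}

Let $q_k = q_k(1)\colon H^*(\Hilb n {(\set C^2)}) \to H^*(\Hilb {n+k}
{(\set C^2)})$ be the operator given by the correspondence of pairs
$\xi \subset \xi'$ that differ at a single point. Let $\vac = 1 \in
H^0(\Hilb 0 {(\set C^2)})$.

\begin{theorem}[Nakajima, Grojnowski]
  \label{thm:nakajima}
  The operators $q_k$ commute, and the classes
  $$q_{\lambda_1} \cdots q_{\lambda_r} \vac = \lambda!\,
  [Z_\lambda(\set C^2)], \qquad \norm\lambda = n,$$
  form a basis of $H^*(\Hilb n {(\set C^2)})$.
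\end{theorem}

See~\cite{NAK} and~\cite{GRO}, and, for this formulation,
\cite[Sections~3.4 and~3.5]{CM}. The factor $\lambda!$ counts the
orders in which pieces of equal length can be created. Expanding the
exponential gives
\begin{equation}
  \label{eq:exp}
  \exp\Bigl(\sum_{k \ge 1} g_k q_k\Bigr)\vac
  = \sum_\lambda g_{\lambda_1} \cdots g_{\lambda_r}\,
  [Z_\lambda(\set C^2)].
\end{equation}

\section{Linear systems on an elliptic curve}

Let $E := \set C/(\set Z + i \set Z)$ and $Y := E \times \set C$. We
denote the coordinate on the second factor of $Y$ by $w$ and identify
$E$ with the curve $w = 0$.

\subsection{A single curve}

For $k \ge 1$, let $P_k \subset \Hilb k E \subset \Hilb k Y$ be the
complete linear system of $\sheaf L := \sheaf O_E(k \cdot 0)$. It is a
projective space of dimension $k - 1$. By Abel's theorem, it consists
of the effective divisors of degree $k$ whose points add up to zero in
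the group $E$.

\begin{lemma}
  \label{lem:torsion}
  We have $\int_{P_k} [Z_{(k)}(Y)] = k^2$.
\end{lemma}

\begin{proof}
  The points of $P_k \cap Z_{(k)}(Y)$ are the divisors $k \cdot \tau$,
  where $\tau$ is one of the $k^2$ points of $E$ killed by $k$. We
  have to check transversality there.

  Let $z$ be the coordinate near $\tau$ that comes from $\set C \to
  E$, translated so that $z(\tau) = 0$. The structure sheaf of a
  subspace of $Y$ close to $k \cdot \tau$ has the basis $1, z, \dots,
  z^{k-1}$. So its ideal is uniquely of the form
  $$\bigl(z^k + a_1 z^{k-1} + \dots + a_k,\;
  w + b_1 z^{k-1} + \dots + b_k\bigr),$$
  and the $a_j$ and $b_j$ are local coordinates on $\Hilb k Y$ centred
  at $k \cdot \tau$. The subspace belongs to $P_k$ if and only if it
  lies on $E$ and the roots of the first polynomial have sum zero,
  that is, if
  $$a_1 = b_1 = \dots = b_k = 0.$$
  It belongs to $Z_{(k)}(Y)$ if and only if the first polynomial is
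  $(z + a_1/k)^k$, that is, if $a_j = \binom k j (a_1/k)^j$ for $2 \le
  j \le k$. Thus $Z_{(k)}(Y)$ is smooth at the origin, with tangent
  space
  $$a_2 = \dots = a_k = 0.$$
  The two tangent spaces are complementary.
\end{proof}

\begin{lemma}
  \label{lem:sheaves}
  In the $K$-theory of $P_k$, we have
  $$\Hilb k {\sheaf O}|_{P_k} = k\, \sheaf O(-1)
  \quad\text{and}\quad
  \Theta_{\Hilb k Y}|_{P_k} = k\, \sheaf O(1) + k\, \sheaf O(-1).$$
  In particular, $\int_{P_k} \gamma(\Hilb k Y) = [x^{k-1}] F(x)^k$.
\end{lemma}

\begin{proof}
  The universal divisor $D \subset P_k \times E$ has $\sheaf O(D) =
  \sheaf O(1) \boxtimes \sheaf L$. Let $p_!$ be the push-forward in
  $K$-theory along $p\colon P_k \times E \to P_k$. By Riemann--Roch on
  $E$,
  $$p_! \sheaf O(mD) = \chi(\sheaf L^m)\, \sheaf O(m) = mk\,
  \sheaf O(m) \qquad (m \in \set Z).$$
  As $D$ is finite over $P_k$, it follows that
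  \begin{align*}
    p_* \sheaf O_D & = p_!\sheaf O - p_!\sheaf O(-D) = k\, \sheaf O(-1),
    \\
    p_* \sheaf O_D(D) & = p_!\sheaf O(D) - p_!\sheaf O = k\, \sheaf O(1).
  \end{align*}
  The normal sheaf of $D$ in $P_k \times E \times \set C$ is $\sheaf
  O_D(D) \oplus \sheaf O_D$, so~\eqref{eq:sheaves} gives both
  equalities. Hence $\gamma(\Hilb k Y)$ restricts to $f(x)^k f(-x)^k
  h(-x)^k$, where $x = c_1(\sheaf O(1))$.
\end{proof}

\subsection{Disjoint curves}

Let $\lambda = (\lambda_1, \dots, \lambda_r)$ be a partition of $n$.
The open subsets $U_j := \{\abs{w - j} < \frac 1 2\}$ of $Y$, for $1
\le j \le r$, are disjoint. Translating $E$ to the curve $w = j$, we
regard $P_{\lambda_j}$ as a submanifold of $\Hilb {\lambda_j} {U_j}$.
We set
$$P_\lambda := \prod_{j = 1}^r P_{\lambda_j} \;\subset\;
\Omega := \prod_{j = 1}^r \Hilb {\lambda_j} {U_j} \;\subset\;
\Hilb n Y.$$

\begin{definition}
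  The compact manifold $P_\lambda$, of complex dimension $n - r$, is
  the \emph{test cycle of type $\lambda$}.
\end{definition}

\begin{lemma}
  \label{lem:product}
  For each partition $\mu$ of $n$, we have
  $$\int_{P_\lambda} [Z_\mu(Y)] = \delta_{\lambda\mu}
  \prod_{j = 1}^r \lambda_j^2
  \quad\text{and}\quad
  \int_{P_\lambda} \gamma(\Hilb n Y) = \prod_{j = 1}^r \lambda_j^2\,
  g_{\lambda_j}.$$
\end{lemma}

\begin{proof}
  The first integral vanishes for degree reasons unless $\abs\mu = r$,
  which we now assume. A point of $\Omega$ has support in every $U_j$.
  If its support has just $r$ points, each of its $r$ pieces is
  therefore concentrated in one point, and its type is $\lambda$. As
  $\Omega$ is open, $Z_\mu(Y) \cap \Omega$ is thus empty for $\mu \ne
  \lambda$ and equal to $\prod_j Z_{(\lambda_j)}(U_j)$ for $\mu =
  \lambda$. Now apply Lemma~\ref{lem:torsion} to each factor.

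  On $\Omega$, the class $\gamma(\Hilb n Y)$ is the exterior product
  of the classes $\gamma(\Hilb {\lambda_j} {U_j})$, by
  multiplicativity. So the second formula follows from
  Lemma~\ref{lem:sheaves}.
\end{proof}

\subsection{Passage to the affine plane}

There are no elliptic curves in $\set C^2$. However, we need the test
cycles only as topological cycles, and as such they survive a
deformation of $Y$.

\begin{proposition}
  \label{prop:move}
  For each partition $\lambda$ of $n$, there is a $C^\infty$-embedding
  $\iota_\lambda\colon P_\lambda \to \Hilb n {(\set C^2)}$ such that
  $$\iota_\lambda^* [Z_\mu(\set C^2)] = [Z_\mu(Y)]|_{P_\lambda}
  \quad\text{and}\quad
  \iota_\lambda^* \gamma(\Hilb n {(\set C^2)}) =
  \gamma(\Hilb n Y)|_{P_\lambda}$$
  for all partitions $\mu$ of $n$.
\end{proposition}

\begin{proof}
  Let $(a, b) \in \set Z^2$ act on $\set C^3$ by $(z, w, s) \mapsto (z
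  + a + bi, w + bs, s)$. The action is free and properly
  discontinuous, as it is so on the first coordinate. The quotient
  $\sheaf X$ is a family over the $s$-line with fibres
  $$X_s = \set C^2 / \bigl(\set Z \cdot (1, 0) + \set Z \cdot (i, s)\bigr).$$
  We have $X_0 = Y$. For $s \ne 0$, the vectors $(1, 0)$ and $(i, s)$
  form a complex basis of $\set C^2$. Hence $X_s$ is biholomorphic to
  $(\set C/\set Z)^2 \simeq \set C^* \times \set C^*$, an open subset
  of $\set C^2$.

  Let $\pi\colon \sheaf H \to \set C$ be the relative Douady space of
  $n$ points of this family (\cite{POU}), whose fibres are the $\Hilb n
  {X_s}$. Given $\xi \in \Hilb n {X_s}$, lift each point of its
  support to $\set C^2$. Let $U$ be a union of small balls around the
  lifts and $\Delta$ a small disc around $s$. Then $U \times \Delta \to
  \sheaf X$ is an open embedding over $\set C$, so $\Hilb n U \times
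  \Delta$ is an open neighbourhood of $\xi$ in $\sheaf H$. In
  particular, $\sheaf H$ is a manifold and $\pi$ is a submersion.

  The union $\sheaf Z_\mu$ of the $Z_\mu(X_s)$ meets such a
  neighbourhood in $Z_\mu(U) \times \Delta$. So it is a closed analytic
  subset of $\sheaf H$, and by (b) of Section~\ref{ss:manifolds} its
  class restricts to $[Z_\mu(X_s)]$ on each fibre. Likewise, the
  relative tangent sheaf $\ker d\pi$ and the tautological sheaf of
  $\sheaf H$ restrict to the two sheaves of each fibre. So the
  $\gamma(\Hilb n {X_s})$, too, are the restrictions of one class on
  $\sheaf H$.

  By a partition of unity, lift $\partial/\partial(\operatorname{Re}
  s)$ to a smooth vector field on $\sheaf H$. As $P_\lambda \subset
  \Hilb n {X_0}$ is compact, the flow of this field is defined on it
  up to some time $\epsilon > 0$. The flow is a homotopy in $\sheaf H$
  from the inclusion of $P_\lambda$ to an embedding $P_\lambda \to
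  \Hilb n {X_\epsilon}$. So each class on $\sheaf H$ has the same
  pull-back under these two maps. Composing the second one with the
  open embedding $\Hilb n {X_\epsilon} \subset \Hilb n {(\set C^2)}$
  gives $\iota_\lambda$.
\end{proof}

\section{The Hilbert scheme of the affine plane}

\begin{theorem}
  \label{thm:main}
  Let $f, h \in 1 + xR[[x]]$ and $F(x) = f(x) f(-x) h(-x)$. Then
  $$\sum_{n \ge 0} \gamma_f(\Theta_{\Hilb n {(\set C^2)}})\,
  \gamma_h(\Hilb n {\sheaf O})
  = \exp\Bigl(\sum_{k \ge 1} g_k q_k\Bigr) \vac$$
  with $g_k = k^{-2} [x^{k-1}] F(x)^k$. The $g_k$ are the coefficients
  of the unique power series $g \in tR[[t]]$ with $\frac{\partial
    g}{\partial t}\bigl(\frac x {F(x)}\bigr) = F(x)$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:nakajima}, we can write $\gamma(\Hilb n {(\set
    C^2)}) = \sum_{\norm\mu = n} c_\mu [Z_\mu(\set C^2)]$ with $c_\mu
  \in R$. Pull this back along $\iota_\lambda$ and integrate over
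  $P_\lambda$. Proposition~\ref{prop:move} and Lemma~\ref{lem:product}
  give
  $$\prod_j \lambda_j^2\, g_{\lambda_j} = c_\lambda \prod_j \lambda_j^2.$$
  Thus $c_\lambda = \prod_j g_{\lambda_j}$, which is the claimed
  formula by~\eqref{eq:exp}. The last assertion is
  Proposition~\ref{prop:lagrange} of the appendix.
\end{proof}

In~\cite{BNW}, the two theorems are phrased in a universal algebra
$Q_R$, and we now translate to that language. The algebra $Q_R$ is the
completed free super-commutative $R$-algebra on symbols
$q_\lambda(v)$, which are $R$-linear in $v$. Here $v$ is a polynomial,
truncated above degree four, in variables $K$, $e$ and $\alpha_0,
\dots, \alpha_4$. On a surface $X$ with a class $\alpha \in H^*(X)$,
these variables are evaluated as the canonical class, the Euler class
and the components of $\alpha$. The symbol $q_\lambda(v)$ then acts as
the operator $(q_{\lambda_1} \circ \dots \circ
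q_{\lambda_r})(\delta_* v)$, where $\delta\colon X \to X^r$ is the
diagonal.

Let $v_0 \in R$ be the value of $v$ when $\alpha_0 = 1$ and all other
variables are zero. Let $A$ be the continuous endomorphism of the
algebra $Q_R$ with $A(q_k(v)) = v_0\, q_k(1)$ and $A(q_\lambda(v)) = 0$
for $\abs\lambda \ge 2$.

The element $q(\gamma) \in Q_R$ of~\cite{BNW} is defined by an
equation for every pair $(X, \alpha)$. For the pair $(\set C^2, 1)$,
where $1$ is the Chern character of $\sheaf O$, this equation reads
\begin{equation}
  \label{eq:universal}
  q(\gamma)|_{(\set C^2, 1)} \exp(q_1) \vac
  = \sum_{n \ge 0} \gamma(\Hilb n {(\set C^2)}).
\end{equation}
We use nothing else about $q(\gamma)$. In particular, the theorem
of~\cite{BOS2} that one element serves for all surfaces is neither
used nor reproved.

\begin{corollary}
  Every element $q(\gamma) \in Q_R$ satisfying~\eqref{eq:universal}
  has constant term $1$, and
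  $$A(\log q(\gamma)) = \sum_{k \ge 1} g_k\, q_k(1) - q_1(1).$$
\end{corollary}

\begin{proof}
  Affine spaces have no cohomology in positive degrees. So on $(\set
  C^2, 1)$ the polynomial $v$ evaluates to $v_0$, and $\delta_* = 0$
  for $r \ge 2$. Hence $q(\gamma)$ and $A(q(\gamma))$ act by the same
  operator. The element $A(q(\gamma))$ lies in $R[[q_1(1), q_2(1),
  \dots]]$, and by Theorem~\ref{thm:nakajima} such a series is
  determined by its action on $\vac$. Theorem~\ref{thm:main} therefore
  gives
  $$A(q(\gamma)) \exp(q_1(1)) = \exp\Bigl(\sum_{k \ge 1} g_k\,
  q_k(1)\Bigr).$$
  As $A$ preserves constant terms and commutes with the logarithm,
  both claims follow.
\end{proof}

For $h = 1$ and for $f = 1$, these are the two theorems
of~\cite[Section~6]{BNW}, in the normalisation used in that section.

\begin{example}
  For $f = 1$ and $h = (1 + x)^d$, we find $g_k = \frac{(-1)^{k-1}}{k^2}
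  \binom{dk}{k-1}$. The case $d = 1$ is Lehn's formula $g_k =
  (-1)^{k-1}/k$ for the total Chern class of $\Hilb n {\sheaf O}$.
\end{example}

\begin{example}
  For $h = 1$, the series $F$ is even, so $g_k = 0$ for even $k$. The
  total Chern class and the total Segre class of the tangent sheaf have
  $F = 1 - x^2$ and $F = (1 - x^2)^{-1}$. They give, respectively,
  $$g_{2m+1} = \frac{(-1)^m}{(2m+1)^2} \binom{2m+1}{m}
  \quad\text{and}\quad
  g_{2m+1} = \frac 1 {(2m+1)^2} \binom{3m}{m},$$
  in agreement with~\cite{BOS2} and~\cite{BNW}.
\end{example}

\begin{remark}
  The homotopy in Proposition~\ref{prop:move} preserves all
  characteristic classes of the two sheaves, so the method is not
  limited to multiplicative ones. Let $\sigma$ be a symmetric
  polynomial in the $n$ Chern roots of $\Hilb n {\sheaf O}$. By
  Lemma~\ref{lem:sheaves}, its coefficient at $[Z_\lambda(\set C^2)]$
  is
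  $$\frac 1 {\lambda_1^2 \cdots \lambda_r^2}\,
  [x_1^{\lambda_1 - 1} \cdots x_r^{\lambda_r - 1}]\;
  \sigma(\underbrace{-x_1, \dots, -x_1}_{\lambda_1}, \dots,
  \underbrace{-x_r, \dots, -x_r}_{\lambda_r}).$$
  This is the geometric counterpart of a known formula for the leading
  terms of symmetric polynomials in the Jucys--Murphy elements, which
  goes back to Macdonald, Murray, and Matsumoto and Novak
  (see~\cite[Section~3.3]{THI}).
\end{remark}

\appendix

\section{Lagrange Inversion Theorem}

Let $F \in 1 + xR[[x]]$. The Lagrange Inversion Theorem
(\cite[Theorem~5.4.2]{STA}) says that the compositional inverse of
$x/F(x)$ is $\sum_{k \ge 1} \frac{t^k} k [x^{k-1}] F(x)^k$. In each
degree this is a polynomial identity over $\set Q$ in the coefficients
of $F$, so it holds over $R$.

\begin{proposition}
  \label{prop:lagrange}
  A power series $g = \sum_{k \ge 1} g_k t^k$ satisfies $\frac{\partial
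    g}{\partial t}\bigl(\frac x {F(x)}\bigr) = F(x)$ if and only if
  $g_k = k^{-2} [x^{k-1}] F(x)^k$ for all $k$.
\end{proposition}

\begin{proof}
  After multiplication by $x/F(x)$, the equation says that $t
  \frac{\partial g}{\partial t} = \sum_k k g_k t^k$ is the
  compositional inverse of $x/F(x)$.
\end{proof}

\end{document}
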